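# Counting perfect necklaces with one involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez, Becher, Ferrari and Yuhjtman counted the $(k,n)$-perfect necklaces using the BEST theorem, the matrix-tree theorem, the characteristic polynomial of a line digraph, and Möbius inversion. We give a short proof of their formula, for all parameters, that uses none of these. It rests on one cancellation: exchanging two values of a permutation changes its number of cycles by one. The only result we quote is Burnside's lemma.

## 1. The theorem and earlier proofs

Let $A$ be an alphabet with $b\ge2$ letters, let $k,n\ge1$, and put $N=nb^k$. For a word $w=w_0\cdots w_{N-1}$, with indices read modulo $N$, set

$$
x_p=(w_pw_{p+1}\cdots w_{p+k-1},\ p\bmod n),\qquad p\in\mathbb Z_N. \tag{1}
$$

The word is **$(k,n)$-perfect** if every element of $A^k\times\mathbb Z_n$ occurs among the $x_p$, necessarily exactly once. In other words, each word of length $k$ occurs $n$ times, at positions that are different modulo $n$. Rotation preserves this property. A **$(k,n)$-perfect necklace** is a rotation class of $(k,n)$-perfect words.

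**Theorem** (Álvarez, Becher, Ferrari and Yuhjtman [2, Theorem 20]). *The number of $(k,n)$-perfect necklaces is*

$$
\frac1{nb^k}\sum_{\substack{q\mid n\\ \gcd(q,b)=1}}\varphi(q)\,(b!)^{(n/q)\,b^{k-1}},
$$

*where $\varphi$ is Euler's function.*

In [2] the sum is indexed by $j=n/q$. The condition $\gcd(q,b)=1$ then reads $d_{b,n}\mid j$, where $d_{b,n}$ is the largest divisor of $n$ whose prime factors all divide $b$. For $n=1$ the theorem gives the number $(b!)^{b^{k-1}}/b^k$ of de Bruijn sequences, due for general $b$ to van Aardenne-Ehrenfest and de Bruijn [1].

### Earlier proofs

The proof in [2] encodes perfect necklaces by Eulerian circuits and then takes four steps.

1. The BEST theorem reduces Eulerian circuits to spanning trees.
2. The matrix-tree theorem reduces spanning trees to a characteristic polynomial.
3. A theorem on line digraphs evaluates that polynomial.
4. A classification of minimal periods, followed by Möbius inversion, passes from circuits to necklaces.

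The shortest variant I know follows the textbook treatment of de Bruijn sequences [9, §5.6], also used by Tesler [10]. It replaces step 3 by reading the eigenvalues off a power of the adjacency matrix. It still needs both the BEST theorem and the matrix-tree theorem.

There are also routes to the de Bruijn count that avoid determinants. The recursion in [1] compares Eulerian circuits in three graphs: a digraph, the same digraph with its edges replaced by parallel bundles, and its line digraph. Bidkhori and Kishore [3] construct an algorithmic bijection between the spanning trees of a line digraph and certain arrays of lists.

### What is new

The formula is not new. The contribution is a proof with no spanning trees and no linear algebra. We sum over all ways of covering $A^k\times\mathbb Z_n$ by disjoint cycles, with a weight that detects the covers having a single cycle. Lemma 1 evaluates this sum, and thereby replaces steps 1–3 together. To my knowledge this argument has not appeared before, even for $n=1$. Step 4 is replaced by a standard application of Burnside's lemma.

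Sections 2–4 contain the complete proof. Section 5 credits the classical ideas behind it.

## 2. The cancellation

For $m\ge1$ let $V_m=A^m\times\mathbb Z_n$. Call its elements *states*, and call the second coordinate the *phase*. Draw the arrows

$$
(au,\,i)\longrightarrow(uc,\,i+1)\qquad(a,c\in A,\ u\in A^{m-1},\ i\in\mathbb Z_n).
$$

Two distinct states are *twins* if they differ only in their first letter. Twins have arrows to the same states.

A *packing* in $V_m$ is a pair $(S,\rho)$, where $S\subseteq V_m$ and $\rho$ is a permutation of $S$ with $x\to\rho(x)$ for all $x\in S$. Thus a packing is a possibly empty set of disjoint directed cycles. Write $\operatorname{cyc}(\rho)$ for the number of cycles, fixed points included.

**Lemma 1.** *Let $z$ be a real number. Let $f$ be any real function on the subsets of $V_m$ such that $f(S)=z^{|S|}$ whenever $S$ contains no twins. Then*

$$
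\sum_{\text{packings }(S,\rho)\text{ in }V_m}(-1)^{\operatorname{cyc}(\rho)}f(S)=1-(bz)^n .
$$

*Proof.* Suppose $S$ contains twins, and fix one such pair $x,y$. Exchanging the values $\rho(x)$ and $\rho(y)$ is an involution on the packings with domain $S$. It either joins two cycles or splits one, so it reverses the sign. These packings therefore cancel. Whatever $f$ is, the sum equals

$$
T_m=\sum_{\text{twin-free packings }(S,\rho)\text{ in }V_m}(-1)^{\operatorname{cyc}(\rho)}z^{|S|}.
$$

Let $m=1$. A twin-free set has at most one state of each phase, while every cycle visits all $n$ phases. So a nonempty twin-free packing is a single $n$-cycle, given by a free choice of one letter for each phase. Hence $T_1=1-b^nz^n$.

Let $m\ge2$, and delete the first letter of every state in a twin-free packing. The states remain distinct and arrows remain arrows, so we obtain a packing in $V_{m-1}$ with the same cycle lengths. This is a bijection onto *all* packings in $V_{m-1}$. Its inverse prefixes to each state the first letter of that state's predecessor, which is the one choice that makes arrows lift to arrows. Hence $T_m$ is the sum in the lemma for $V_{m-1}$, with $f(S)=z^{|S|}$ for every $S$. By the first paragraph, $T_m=T_{m-1}$. ∎

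## 3. Counting perfect words

**Lemma 2.** *The number of $(k,n)$-perfect words is $R=(b!)^{nb^{k-1}}$.*

*Proof.* Call a permutation $\sigma$ of $V_k$ a *rule* if $x\to\sigma(x)$ for every $x$. For $(u,i)\in A^{k-1}\times\mathbb Z_n$ put

$$
B_{u,i}=\{(au,i):a\in A\},\qquad B'_{u,i}=\{(uc,i+1):c\in A\}.
$$

Each of these two families partitions $V_k$ into sets of size $b$. A rule is a free choice of one bijection $B_{u,i}\to B'_{u,i}$ for each $(u,i)$, so there are $R$ rules. For the same reason, a packing $(S,\rho)$ in $V_k$ extends to exactly

$$
E(S)=\prod_{u,i}\bigl(b-|S\cap B_{u,i}|\bigr)!
$$

rules. This number depends only on $S$. If $S$ has no twins, it meets each $B_{u,i}$ at most once, and so $E(S)=R/b^{|S|}$.

Give a rule $\sigma$ the weight $\prod_C(1-t^{|C|})$, where $C$ runs over its cycles. A term in the expansion of this product is a choice of some cycles of $\sigma$, that is, a packing which $\sigma$ extends. Therefore

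$$
\sum_{\text{rules }\sigma}\ \prod_{C\text{ cycle of }\sigma}\bigl(1-t^{|C|}\bigr)
=\sum_{(S,\rho)}(-1)^{\operatorname{cyc}(\rho)}\,t^{|S|}E(S)
=R\,(1-t^n). \tag{2}
$$

The last equality is Lemma 1 with $f(S)=t^{|S|}E(S)/R$ and $z=t/b$.

Divide (2) by $1-t$ and let $t\to1$. A rule with two or more cycles contributes $0$, and a rule with one cycle contributes $N$. If $H$ is the number of rules with one cycle, we get $NH=nR$, that is,

$$
b^kH=R.
$$

It remains to note that $b^kH$ counts the perfect words. By (1), a perfect word gives a one-cycle rule $x_p\mapsto x_{p+1}$ and a starting state $x_0$, which is one of the $b^k$ states of phase $0$. Conversely, given such a rule $\sigma$ and such a state $x_0$, let $w_p$ be the first letter of $\sigma^p(x_0)$. Each arrow shifts the letters one place to the left, so $\sigma^p(x_0)$ is the pair in (1), and $w$ is perfect. The two constructions are mutually inverse. ∎

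## 4. Proof of the theorem

Burnside's lemma says that the number of orbits of a finite group on a finite set is the average number of fixed points of its elements. For each $q\mid N$, the group of $N$ rotations has $\varphi(q)$ elements of order $q$. Each of them fixes exactly the words $v^q$ with $v$ of length $L=N/q$. So the number of $(k,n)$-perfect necklaces is

$$
\frac1N\sum_{q\mid N}\varphi(q)F(q), \tag{3}
$$

where $F(q)$ is the number of $(k,n)$-perfect words of the form $v^q$.

Suppose $g=\gcd(q,b)>1$. Then $N/g$ is a multiple of both $L$ and $n$, and $0<N/g<N$. Every word $v^q$ therefore repeats a state, namely $x_0=x_{N/g}$. Hence $F(q)=0$.

Suppose $\gcd(q,b)=1$. Then $q\mid n$. Write $n=jq$, so that $L=jb^k$. The $k$ letters read cyclically from position $p$ of $v$ appear in $v^q$ at the positions

$$
p+s\,jb^k,\qquad 0\le s<q.
$$

Since $b^k$ is invertible modulo $q$, these positions run through exactly the residues modulo $n$ that are congruent to $p$ modulo $j$. Thus $(u,i)\in A^k\times\mathbb Z_n$ occurs in $v^q$ if and only if $(u,\,i\bmod j)\in A^k\times\mathbb Z_j$ occurs in $v$. So $v^q$ is $(k,n)$-perfect if and only if $v$ is $(k,j)$-perfect, and Lemma 2 gives

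$$
F(q)=(b!)^{(n/q)\,b^{k-1}}.
$$

Substituting these values in (3) proves the theorem. ∎

## 5. Examples and credits

**Examples.** For $b=k=2$ and $n=1$, omitting the phase, the four rules are

$$
(00)(01\ 10)(11),\qquad(00\ 01\ 10)(11),\qquad(00)(01\ 11\ 10),\qquad(00\ 01\ 11\ 10).
$$

Identity (2) reads

$$
(1-t)^2(1-t^2)+2(1-t)(1-t^3)+(1-t^4)=4(1-t).
$$

For $b=k=n=2$ the theorem gives $2^4/8=2$, matching the two necklaces listed in [2]. For $b=2$, $k=1$, $n=3$ it gives $(8+2\cdot2)/6=2$, and the necklaces are $[000111]$ and $[010101]$.

**Eulerian circuits.** The states in $V_k$ are the edges of the astute graph $G_{k-1,n}$ of [2], and the one-cycle rules are its Eulerian circuits. So Section 3 also proves the other enumeration in [2]: this graph has $H=(b!)^{nb^{k-1}}/b^k$ Eulerian circuits.

**Credits.** The individual devices are classical.

- Exchanging the successors of twins is the cycle-joining operation of shift-register theory [5]. As a sign-reversing involution, it is the usual reason that a determinant with two equal rows vanishes; see [11] for this style of argument. The resulting cancellation for circuit partitions of Eulerian digraphs is known; see [4].
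- Isolating Hamiltonian cycles by a signed choice of cycles from a cycle cover underlies the determinant–permanent formula of Goulden and Jackson [6]; see also [8]. The same authors derived the BEST theorem by multivariate Lagrange inversion [7].
- When $f(S)=z^{|S|}$ for every $S$, Lemma 1 is a combinatorial form of the characteristic polynomial computed in [2].

The simplification comes from allowing $f$ to be arbitrary on sets that contain twins. The same cancellation then applies directly to the extension counts $E(S)$, which makes the passage through trees and determinants unnecessary.
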